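\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\dv}{div}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\title{\bf On the Non-Abelian Symmetries of Manifolds with Bounded Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a non-abelian, compact, connected group of isometries of a manifold with bounded Ricci curvature cannot have small orbits, however collapsed the manifold is. This gives a stable form of Bochner's theorem, and a diameter gap for Einstein manifolds with non-abelian symmetry.
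\end{abstract}

\maketitle

\section{Introduction}

A vector field $X$ on a Riemannian manifold $(M^n,g)$ is a \textit{Killing field} if its flow consists of isometries. Every such field satisfies Bochner's formula
\begin{equation}\label{eq:bochner}
\tfrac12\Delta|X|^2=|\nabla X|^2-\ric(X,X).
\end{equation}
On a closed manifold with $\ric\le 0$ it follows that all Killing fields are parallel \cite{boc}. Hence the identity component $I_0(M,g)$ of the isometry group is a torus.

The stability problem for this theorem asks what remains true for closed manifolds of \textit{almost non-positive Ricci curvature},
\begin{equation}\label{eq:almost}
-\kappa\le\ric\le\eps,\qquad \diam(M,g)\le D,
\end{equation}
where $\eps>0$ is small in terms of $n$, $\kappa$ and $D$. The estimates of Gallot (see the survey \cite{ber}) give $\dim I_0(M,g)\le n$, and Katsuda and Nakamura \cite{kn} proved that equality holds only for flat tori. Chen and Han \cite{ch} showed that the isometry group is finite under further curvature and topological assumptions. These results allow, for instance, the group $\SU(2)$ in every dimension $n\ge4$. To our knowledge it has remained undecided whether \eqref{eq:almost} forces $I_0(M,g)$ to be abelian.

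A related problem comes from the question of scale separation in string theory. Collins, Jafferis, Vafa, Xu and Yau \cite{cjvxy} conjectured that Einstein manifolds with $\ric=(n-1)g$ have diameter bounded below, and first Laplace eigenvalue bounded above, in terms of $n$.

The difficulty in both problems is collapse. Under lower bounds for the Ricci curvature and the volume, no non-trivial group of isometries has small orbits, see Pan and Rong \cite{pr}. We refer to Zamora \cite{zam} for recent results on limits of isometry groups. Without a volume bound, circles can have arbitrarily small orbits, as on Berger spheres. We show that non-abelian groups cannot. Throughout, manifolds are connected, and diameters of orbits are measured with the distance of $M$.

\begin{maintheorem}
For every $n$ there is $\delta(n)>0$ with the following property. Let $(M^n,g)$ be complete with $|\ric|\le n-1$, and let $K$ be a non-abelian, compact, connected group of isometries. Then every ball of radius $1$ meets a $K$-orbit of diameter at least $\delta(n)$.
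\end{maintheorem}

The same estimates settle the stability problem.

\begin{theorem}\label{thm:stable}
For all $n$, $\kappa$ and $D$ there is $\eps>0$ such that $I_0(M,g)$ is a torus for every closed manifold $(M^n,g)$ satisfying \eqref{eq:almost}.
\end{theorem}

They also prove the conjecture of \cite{cjvxy} in the presence of non-abelian symmetry. We make no claim about Einstein manifolds for which $I_0(M,g)$ is abelian.

\begin{corollary}\label{cor:einstein}
If $(M^n,g)$ is closed, $\ric=(n-1)g$ and $I_0(M,g)$ is non-abelian, then $\diam(M,g)\ge\delta(n)$ and $\lambda_1(M,g)\le C(n)$.
\end{corollary}

Our starting point is the algebraic Bochner theorem of Araujo \cite{ara}, which builds on work of Böhm \cite{boe} and of Jablonski and Petersen \cite{jp}. Araujo considers a homogeneous space whose transitive group has a compact, semisimple, normal subgroup. In the direction $X$ of this subgroup in which the metric is largest relative to an invariant background, he obtains $\ric(X,X)\ge-B(X,X)/4$, where $B$ is the Killing form. The bound does not depend on the metric, and so the Ricci flow becomes extinct in finite time. We drop homogeneity and read such an estimate in the opposite direction: an upper bound on the Ricci curvature forces some Killing field of $K$ to be long.

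A long Killing field can still have small orbits, because they may wind many times around collapsed directions. Most of our work goes into excluding this for $\SU(2)$. We show that a winding Killing field has an almost period which is shared by a definite fraction of the points of a ball. Conjugation then produces more almost periods than the group has room for. The almost period is found by an induction on the number of Euclidean directions. This scheme, with its use of maximal functions, comes from the proof of the generalized Margulis lemma by Kapovitch and Wilking \cite{kw}, and it rests on Cheeger--Colding theory.

In Section 2 we prove the uniform Bochner estimate and show that a long Killing field is long on a set of definite measure. In Section 3 we construct almost periods, using only the lower bound on the Ricci curvature. In Section 4 we combine the two and prove the results above. We close that section with an application to Gromov--Hausdorff limits and with examples which show that the hypotheses are needed.

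\section{Uniform lower bounds for Killing fields}

From now on $M^n$ is complete with $\ric\ge-\kappa$, where $\kappa\ge1$. The letter $C$ denotes constants which depend only on $n$ and $\kappa$ and may change from line to line. The \textit{density} of a set $E$ in a ball $B$ is $|E\cap B|/|B|$, where $|\cdot|$ is the volume. We use the following standard facts for radii $s\le100$, see \cite{sc,cy,cc96}.
\begin{enumerate}[(i)]
\item The Bishop--Gromov inequality $|B_s(x)|\le C(s/u)^n|B_u(x)|$ for $u\le s$, and with it the weak type $(1,1)$ maximal inequality.
\item The Poincaré inequality $\fint_{B}|v-\fint_Bv|\le Cs\fint_B|\nabla v|$, where $B=B_s(x)$.
\item If $v\ge0$ and $\Delta v\le a$ on $B_s(x)$, with $a\geq 0$, then $\fint_{B_{s/2}(x)}v\le C(v(x)+as^2)$.
\item If $v$ is harmonic on $B_s(x)$, then
\[
s\sup_{B_{2s/3}(x)}|\nabla v|+s^2\Big(\fint_{B_{2s/3}(x)}|\nabla^2v|^2\Big)^{1/2}\le C\sup_{B_s(x)}|v|.
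\]
\item The segment inequality: if $v\ge0$ and $\gamma_{xy}$ is a minimizing geodesic from $x$ to $y$, then
\[
\int_{B_s(z)}\int_{B_s(z)}\Big(\int_{\gamma_{xy}}v\Big)\,dx\,dy\le Cs\,|B_s(z)|\int_{B_{2s}(z)}v.
\]
\end{enumerate}

Every non-abelian, compact, connected Lie group receives a non-trivial homomorphism from $\SU(2)$, so it suffices to study this group. We view it as the unit quaternions. Given an isometric action, let $X_1,X_2,X_3$ be the Killing fields of $\mathbf i,\mathbf j,\mathbf k$, and put
\[
f=|X_1|^2+|X_2|^2+|X_3|^2.
\]
Up to a constant, $f$ is the trace of the orbit metric with respect to the Killing form. It plays the role of the largest eigenvalue in \cite{ara}.

\begin{proposition}\label{prop:bochner}
Suppose that $\SU(2)$ acts non-trivially and isometrically on $M$.
\begin{enumerate}[\rm(a)]
\item If $M$ is closed and $\ric\le\lambda$, then $\lambda\max f\ge2$.
\item If $|\ric|\le\kappa$, then $\sup_{B_1(p)}f\ge1/C$ for every $p\in M$.
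\end{enumerate}
\end{proposition}

\begin{proof}
Since $\pm2X_3=[X_1,X_2]=\nabla_{X_1}X_2-\nabla_{X_2}X_1$, the Cauchy--Schwarz inequality gives
\[
4|X_3|^2\le f\,\big(|\nabla X_1|^2+|\nabla X_2|^2\big).
\]
Summing over cyclic permutations, we get $\sum_a|\nabla X_a|^2\ge2$ on the dense set $\{f>0\}$, hence everywhere. If $\ric\le\lambda$, then \eqref{eq:bochner} yields $\frac12\Delta f\ge2-\lambda f$. Evaluating at a maximum of $f$ proves (a).

For (b) we may assume that $f\le1/\kappa$ on $B_1(p)$, so that $\Delta f\ge2$ there. By Laplacian comparison, $\Delta d(p,\cdot)^2\le C$ on $B_1(p)$ in the barrier sense. Thus $f-d(p,\cdot)^2/C$ has no local maximum in $B_1(p)$. Its maximum over the closed ball is non-negative and is attained at distance $1$ from $p$. At that point $f\ge1/C$.
\end{proof}

Next we pass from one point to a set of definite measure. The Hessian estimate along geodesics used in the proof is borrowed from Colding and Naber \cite{cn}.

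\begin{lemma}\label{lem:typical}
Assume $|\ric|\le\kappa$. Let $X$ be a Killing field with periodic flow whose orbit through $p$ lies in $\bar B_1(p)$. Then $|X|\ge|X(p)|/C$ on a set of density at least $1/C$ in $B_{20}(p)$.
\end{lemma}

\begin{proof}
Write $w=|X|$ and assume $w(p)>0$. Let $0<\sigma\le\beta\le1$, and suppose that $w\le(1+\beta)w(x)$ on $B_\sigma(x)$. By \eqref{eq:bochner} we have $\Delta w^2\ge-2\kappa w^2$. Applying (iii) to $(1+\beta)^2w(x)^2-w^2$, we find that
\begin{equation}\label{eq:most}
\{w<w(x)/2\}\ \text{ has density at most }C\beta\text{ in }B_{\sigma/2}(x).
\end{equation}
If $M=B_{10}(p)$, we take for $x$ a maximum point of $w$ and for $\sigma=\beta$ a small constant, and we are done. So we may assume that there is a point $y_0$ with $d(p,y_0)=10$.

Let $\gamma\colon[0,\ell]\to M$ be a shortest unit speed geodesic between two orbits of $X$, with $5\le\ell\le14$. Let $h$ be the distance from the first orbit. It is invariant under the flow and smooth near $\gamma((0,\ell))$. Since $\nabla_XX=-w\nabla w$, we have $\nabla^2h(X,X)=ww'$ along $\gamma$, and hence $|w'|\le|\nabla^2h|\,w$. The function $\mu=\Delta h$ satisfies
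\[
\mu'+|\nabla^2h|^2\le\kappa,\qquad |\nabla^2h|^2\ge\frac{\mu^2}{n-1}
\]
on $(0,\ell)$, which forces $|\mu(u)|\le C/\min\{u,\ell-u\}$. For $2u\le\ell/2$ we get $\int_u^{2u}|\nabla^2h|^2\le C/u$, and so $\int_u^{2u}|\nabla^2h|\le C$. Summing over dyadic intervals, we find $m=m(n,\kappa)\ge1$ such that
\begin{equation}\label{eq:distortion}
w(\gamma(\ell/2))\ge C^{-1}u^m\,w(\gamma(u))\qquad\text{for }0<u\le1.
\end{equation}
The bound on $\mu$ also shows that sliding points along shortest geodesics towards an orbit, by at most half of their distance $\ell\in[5,14]$ from it, has Jacobian at least $1/C$. This map is injective off the cut locus.

Now let $x$ maximize $(2-d(p,\cdot))^mw$ on $\bar B_2(p)$, and put $a=2-d(p,x)$ and $\sigma=\beta a/(4m)$. Then $w(x)\ge(2/a)^mw(p)$, and $w\le(1+\beta)w(x)$ on $B_\sigma(x)$. For $o\in B_{\sigma/4}(x)$ and $y\in B_1(y_0)$, the orbits of $o$ and $y$ are at distance between $5$ and $14$. For almost every such pair the shortest geodesic $\gamma$ between them is unique up to the flow of $X$, which preserves $w$. Call $(o,y)$ \textit{good} if $w(\gamma(\sigma/4))\ge w(x)/2$.

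Fix $y$ and let $\gamma$ start at $o$. By \eqref{eq:most} and the Jacobian bound, at least half of the points $o$ give good pairs, provided that $\beta$ is a small constant. Hence there is $o$ for which at least half of the points $y$ give good pairs. For these, let $\gamma$ end at $y$. By the Jacobian bound the midpoints $\gamma(\ell/2)$ fill a set of density at least $1/C$ in $B_{20}(p)$. On this set \eqref{eq:distortion} gives $w\ge\sigma^mw(x)/C\ge w(p)/C$.
\end{proof}

\section{Almost periods of Killing fields}

In this section we assume no upper curvature bound. Let $X$ be a Killing field with flow $\phi_t$, and let
\[
\rho_t(x)=d(x,\phi_t(x))
\]
be the displacement function, which is $2$-Lipschitz. Given $\eta\in(0,1)$ and $\nu>0$, we say that a ball $B$ of radius $s$ \textit{has an $(\eta,\nu)$-period of density $c$} if there are $0<t\le T$ and $0<r\le s$, with $\nu T\le\eta r$, such that
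\[
\{\rho_T\le\eta r\}\cap\{\rho_t\ge r\}\quad\text{has density at least $c$ in }B.
\]
Thus these points have moved by at least $r$ at time $t$, and have nearly returned at time $T$. When we rescale the metric, $s$, $r$ and $\nu$ scale as lengths and the times are unchanged. Our aim is to find such periods with $c$ independent of $\eta$.

For a harmonic map $b=(b_1,\dots,b_k)$ we write $A=(\langle\nabla b_j,\nabla b_l\rangle)_{j,l}$. Let $C_0=C_0(n)\ge1$ be the constant for which (II) below holds, and let $\eps<1$. An \textit{$\eps$-chart of rank $k\ge1$} at $B_s(p)$ is a $C_0$-Lipschitz harmonic map $b\colon B_{8s}(p)\to\R^k$, on a manifold with $\ric\ge-\eps s^{-2}$, such that
\begin{equation}\label{eq:chart}
\fint_{B_{8s}(p)}\big(|A-I|+s^2|\nabla^2b|^2\big)\le\eps^2,\qquad
\big||b(x)-b(y)|-d(x,y)\big|\le\eps s\ \text{ on }B_{8s}(p).
\end{equation}
Since $A$ is invertible somewhere, $k\le n$.

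We call $B_1(q)$ a \textit{$\delta$-cell of rank $k\ge1$} if $\ric\ge-\delta$ and there is a $2C_0$-Lipschitz harmonic map $b\colon B_{1/\delta}(q)\to\R^k$, with $b(q)=0$, such that
\[
\fint_{B_u(q)}\big(|A-I|+|\nabla^2b|^2\big)\le\delta\quad\text{for all }u\le1/\delta,
\]
and $|b(x)|\le1/2$ at some point $x$ with $d(q,x)=1$. We call $B_1(q)$ a \textit{$\delta$-cell of rank $0$}, for any $\delta$, if $\ric\ge-\kappa$ and $\diam M\ge1/\kappa$. Cells of other radii are defined by rescaling.

We need three results from Cheeger--Colding theory.
\begin{enumerate}[(I)]
\item In a measured Gromov--Hausdorff limit of $n$-manifolds with $\ric\ge-\kappa$, almost every point is \textit{regular}, that is, all its tangent cones are isometric to the same $\R^l$ \cite[Theorem 2.1]{cc97}.
\item For every $\eps$ there is $\psi>0$ such that, if $\ric\ge-\psi s^{-2}$ and $B_{s/\psi}(p)$ is $\psi s$-close to the ball of the same radius in $\R^k$, with $k\ge1$, then there is an $\eps$-chart of rank $k$ at $B_s(p)$. See \cite{cc96} and \cite[Theorem 1.3]{kw}.
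\item If $B_1(q_i)\subset M_i$ are $\delta_i$-cells of rank $k\ge1$ and $\delta_i\to0$, then $(M_i,q_i)$ subconverges to a product $\R^k\times Y'$, and the maps $b_i$ converge to the projection to $\R^k$ \cite[Lemma 2.1]{kw}.
\end{enumerate}

\begin{lemma}\label{lem:chart}
For all $\eps,\theta\in(0,1)$ there is $\delta\in(0,1)$ with the following property. Let $B_1(q)$ be a $\delta$-cell of rank $k$ in which a set $E$ has density at least $\theta$. Suppose that $\rho_u\le\delta$ on $B_2(q)$ for $0\le u\le T_0$. Then there is an $\eps$-chart $b'$ of rank greater than $k$ at a ball $B_s(p')$ such that
\[
s\ge\delta,\qquad B_{16s}(p')\subset B_2(q),\qquad |X(b')|\le1/T_0,
\]
and $E$ has density at least $\theta/4$ in $B_s(p')$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $\delta_i\to0$ and $k$ fixed. Normalize the volume so that $|B_1(q_i)|=1$, and pass to a measured limit $(Y,y,\mathfrak m)$. The restrictions of the volume to $E_i\cap B_1(q_i)$ subconverge to a measure $e\,\mathfrak m$ on $\bar B_1(y)$, with $0\le e\le1$ and total mass at least $\theta$. By (I) there is a regular point $z\in\bar B_1(y)$ which is a Lebesgue point of $e$ with $e(z)\ge\theta/2$. Let $\R^l$ be its tangent cone.

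We have $Y=\R^k\times Y'$, where $Y'$ is not a point. For $k\ge1$ this follows from (III) and the last condition in the definition of a cell, and for $k=0$ from the diameter bound. Since $Y'$ is a geodesic space, $l>k$.

Let $p_i\to z$, and fix $s>0$ small. For large $i$ the set $E_i$ has density at least $\theta/4$ in $B_s(p_i)$. By (II) there is also a chart $\tilde b$ of rank $l$ at $B_{2s}(p_i)$, whose restriction is an $\eps/2$-chart at $B_s(p_i)$. On $B_{15s}(p_i)$ define
\[
b'=\frac1{T_0}\int_0^{T_0}\tilde b\circ\phi_u\,du.
\]
This map is harmonic and $C_0$-Lipschitz, and $|b'-\tilde b|\le C_0\delta_i$. By (iv) it is an $\eps$-chart at $B_s(p_i)$ for large $i$. Moreover, $X(b')=(\tilde b\circ\phi_{T_0}-\tilde b)/T_0$ has norm at most $C_0\delta_i/T_0$. So the $i$-th example satisfies the conclusion for large $i$, a contradiction.
\end{proof}

We will prove the following statement by downward induction on $k=n,\dots,1$.

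\medskip
\noindent$(P_k)$ \textit{For every $\theta\in(0,1)$ there are $\eps,c>0$, and for every $\eta\in(0,1)$ there is $\Lambda$, with the following property. Let $b$ be an $\eps$-chart of rank $k$ at $B_s(p)$ with $|X(b)|\le\nu$, where $\nu>0$. If $\{|X|\ge\Lambda\nu\}$ has density at least $\theta$ in $B_s(p)$, then $B_{2s}(p)$ has an $(\eta,\nu)$-period of density $c$.}
\medskip

The inductive step has two halves. The first finds a period in a cell, and the second carries it from a small cell to the scale of the chart.

\begin{lemma}\label{lem:cell}
Let $0\le k<n$, and assume $(P_l)$ for $k<l\le n$. For every $\theta\in(0,1)$ there are $\delta,c_1>0$, and for every $\eta\in(0,1)$ there is $\Lambda$, with the following property. Let $\nu>0$, and let $B_\tau(q)$ be a $\delta$-cell of rank $k$ in which $\{|X|\ge\Lambda\nu\}$ has density at least $\theta$. If
\begin{equation}\label{eq:trapped}
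d(q,\phi_u(q))\le\tau\qquad\text{for }0\le u\le\frac{\tau}{4\nu},
\end{equation}
then $B_{3\tau}(q)$ has an $(\eta,\nu)$-period of density $c_1$.
\end{lemma}

\begin{proof}
We may assume $\tau=1$. Choose $\eps$ and $c$ which work in all the statements $(P_l)$, $l>k$, for the density $\theta/4$. Let $\delta$ be given by Lemma \ref{lem:chart} for $\eps$ and $\theta$.

Given $\eta$, put $\beta=\eta\delta/6$. By (i) there is $Q\le C\beta^{-n}$ such that $B_3(q)$ has a $\beta$-net with at most $Q$ points, and $B_4(q)$ has a partition into at most $Q$ sets of diameter at most $\beta$. Put
\[
L=Q^Q,\qquad N=\frac{4L}{\eta\delta},\qquad T_0=\frac1{N\nu},\qquad\Lambda=N\Lambda',
\]
where $\Lambda'$ works in all the statements $(P_l)$ for $\theta/4$ and $\eta$.

Suppose first that $\rho_u\le\delta$ on $B_2(q)$ for $0\le u\le T_0$. Lemma \ref{lem:chart}, applied to $E=\{|X|\ge\Lambda'N\nu\}$, gives a chart $b'$ of rank $l>k$ with $|X(b')|\le N\nu$. By $(P_l)$, a ball in $B_2(q)$ of radius at least $\delta$ has an $(\eta,N\nu)$-period of density $c$. This is an $(\eta,\nu)$-period of $B_3(q)$ of density $c\delta^n/C$.

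Otherwise there are $t\in(0,T_0]$ and $x_0\in B_2(q)$ with $\rho_t(x_0)>\delta$. Then $\rho_t\ge r:=\delta/2$ on $B_{\delta/4}(x_0)$. By \eqref{eq:trapped}, the $L+1$ isometries $\phi_{jT_0}$, $0\le j\le L$, map $B_3(q)$ into $B_4(q)$. By the pigeonhole principle, there are $j<j'$ such that $\phi_{jT_0}$ and $\phi_{j'T_0}$ send each point of the net into the same set of the partition. For $T=(j'-j)T_0$ this gives $\rho_T\le3\beta=\eta r$ on $B_3(q)$. Also $t\le T$ and $\nu T\le L/N\le\eta r$. So we have a period of density $\delta^n/C$.

In both cases the density is independent of $\eta$.
\end{proof}

\begin{lemma}\label{lem:transport}
The statement $(P_k)$ holds for $1\le k\le n$.
\end{lemma}

\begin{proof}
Assume $(P_l)$ for $l>k$, and rescale so that $s=1$. Let $E=\{|X|\ge\Lambda\nu\}$. Every smallness condition that we impose on $\eps$ will be independent of $\eta$.

\smallskip
\textit{Step 1: a good point.} We look for $q\in E\cap B_1(p)$ such that
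\begin{align}
\fint_{B_u(q)}\big(|A-I|+|\nabla^2b|^2\big)&\le\eps&&\text{for all }u\le6,\label{eq:good1}\\
|E\cap B_u(q)|&\ge\theta'|B_u(q)|&&\text{for all }u\le1.\label{eq:good2}
\end{align}
By the maximal inequality, the points where \eqref{eq:good1} fails have density at most $C\eps$ in $B_1(p)$. By Vitali's lemma, the points of $E\cap B_1(p)$ where \eqref{eq:good2} fails are covered by balls $B_{u_j}(q_j)$ violating \eqref{eq:good2} such that the balls $B_{u_j/5}(q_j)$ are disjoint. So they have density at most $C\theta'$. Hence $q$ exists if $\theta'=\theta/(4C)$ and $\eps\le\theta'$.

By \eqref{eq:good1} we have $|A(q)-I|\le\eps$. We replace $b$ by $A(q)^{-1/2}(b-b(q))$. Now $b(q)=0$, $A(q)=I$, the map $b$ is $2C_0$-Lipschitz, and $|X(b)|\le2\nu$. The estimate \eqref{eq:good1} and the distance estimate in \eqref{eq:chart} hold with $C\eps$ in place of $\eps$. Since $|\nabla A|\le C|\nabla^2b|$, we may sum the Poincaré inequality over the balls $B_{2^{-j}u}(q)$ to obtain
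\begin{equation}\label{eq:linear}
\fint_{B_u(q)}|\nabla^2b|\le C\sqrt\eps,\qquad\fint_{B_u(q)}|A-I|\le C\sqrt\eps\,u\qquad\text{for }u\le6.
\end{equation}

If $k=n$, then $db_q$ is an isometry and $|X(q)|\le2\nu$. So $(P_n)$ holds vacuously with $\Lambda=3$. From now on let $k<n$.

\smallskip
\textit{Step 2: a period at a small scale.} Let
\[
\tau=\max\{d(q,x):\ x\in B_6(q),\ |b(x)|\le d(q,x)/2\}.
\]
We have $\tau>0$ because $db_q$ has a kernel, and $\tau\le C\eps$ by the distance estimate. By definition,
\begin{equation}\label{eq:proper}
d(q,x)\le\max\{\tau,\,2|b(x)|\}\qquad\text{for }x\in B_6(q).
\end{equation}
As long as $\phi_u(q)$ stays in $B_6(q)$ we have $|b(\phi_u(q))|\le2\nu u$. Together with \eqref{eq:proper}, this gives \eqref{eq:trapped}.

Let $\delta$ and $c_1$ be given by Lemma \ref{lem:cell} for $\theta'$. They do not depend on $\eps$. If $\eps$ is small, then $B_\tau(q)$ is a $\delta$-cell of rank $k$, by \eqref{eq:good1}, \eqref{eq:linear} and the definition of $\tau$. Let $\eta'\le\eps$, to be chosen at the end, and take $\Lambda$ from Lemma \ref{lem:cell} for $\eta'$. In view of \eqref{eq:good2}, we obtain $0<t\le T$ and $0<r\le3\tau$, with $\nu T\le\eta'r$, such that
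\[
S=\{\rho_T\le\eta'r\}\cap\{\rho_t\ge r\}
\]
has density at least $c_1$ in $B_{3\tau}(q)$.

\smallskip
\textit{Step 3: smoothing the displacement.} Let $h=\phi_T$ or $h=\phi_t$, write $\rho$ for its displacement function, and let $0<\sigma\le3\tau$. Let $\chi$ be the piecewise linear function which is $1$ on $[0,1/2]$, is $0$ on $[1,\infty)$, and is linear in between. Put $\chi_x(y)=\chi(d(x,y)/\sigma)$ and
\[
\Theta_{h,\sigma}(x)=\frac{\int\chi_x\,\chi_{h(x)}}{\int\chi_x^2}.
\]
This function is locally Lipschitz, with values in $[0,1]$. It vanishes where $\rho\ge2\sigma$, and it satisfies $1-\Theta_{h,\sigma}\le C\rho/\sigma$. We claim that for $Z=\nabla b_j$,
\begin{equation}\label{eq:theta}
\fint_{B_u(q)}|Z\Theta_{h,\sigma}|\le C\Big(\sqrt\eps+\frac{\nu T}{\sigma}\Big)\qquad\text{for }3\tau\le u\le1/2.
\end{equation}

Since $T\le\tau/(4\nu)$, by \eqref{eq:trapped} the flow lines starting in $B_1(q)$ stay in $B_2(q)$ up to time $T$. So $b_j\circ h-b_j$ is harmonic on $B_1(q)$ and bounded by $2\nu T$. By (iv), for $x\in B_{1/2}(q)$,
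\begin{equation}\label{eq:commute}
|dh(Z_x)-Z_{h(x)}|=|\nabla(b_j\circ h-b_j)|(x)\le C\nu T.
\end{equation}
Off the cut locus, the derivative of $d(x,y)$ when both points move along $Z$ equals $\int_{\gamma_{xy}}\nabla^2b_j(\dot\gamma,\dot\gamma)$. Accordingly we put
\[
H(x)=\frac1\sigma\fint_{B_\sigma(x)}\Big(\int_{\gamma_{xy}}|\nabla^2b|\Big)\,dy.
\]
It suffices to consider points $x\in B_{1/2}(q)$ with $\rho(x)\le2\sigma$. We differentiate the numerator and the denominator of $\Theta_{h,\sigma}$ in the direction $Z_x$. As $\dv Z=0$, we may add to each derivative the integral of the $Z$-derivative of the integrand in the variable $y$, which is zero. With \eqref{eq:commute} we get
\[
|Z\Theta_{h,\sigma}|(x)\le C\Big(H(x)+H(h(x))+\frac{\nu T}\sigma\Big).
\]
The segment inequality gives $\int_{B_\sigma(z)}H\le C\int_{B_{4\sigma}(z)}|\nabla^2b|$. The map $h$ preserves volume and sends $B_u(q)\cap\{\rho\le2\sigma\}$ into $B_{3u}(q)$. We cover $B_{3u}(q)$ by balls $B_\sigma(z)$, with centers in it, for which the balls $B_{4\sigma}(z)$ have bounded overlap. This bounds the integrals of both $H$-terms by $C\int_{B_{7u}(q)}|\nabla^2b|$, and \eqref{eq:theta} follows from \eqref{eq:linear}.

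Now let $\Psi(z)=\min\{1,2z\}$, $\sigma_1=\sqrt{\eta'}\,r$, $\sigma_2=r/2$, and
\[
F=\Psi(\Theta_{\phi_T,\sigma_1})\,\big(1-\Psi(\Theta_{\phi_t,\sigma_2})\big).
\]
Then $0\le F\le1$, and for small $\eps$ we have $F=1$ on $S$. Moreover,
\begin{equation}\label{eq:support}
\rho_T\le2\sqrt{\eta'}\,r\quad\text{and}\quad\rho_t\ge r/C\qquad\text{on }\{F>0\}.
\end{equation}
Since $\nu T\le\eta'r$ and $\eta'\le\eps$, the estimate \eqref{eq:theta} gives
\begin{equation}\label{eq:F}
\fint_{B_u(q)}|\langle\nabla b_j,\nabla F\rangle|\le C\sqrt\eps\qquad\text{for }3\tau\le u\le1/2.
\end{equation}

\smallskip
\textit{Step 4: returning to the scale of the chart.} Fix a smooth function $\zeta\colon\R^k\to[0,1]$ which equals $1$ on the unit ball and has support in the open ball of radius $2$. Let $\zeta_u(y)=u^{-k}\zeta(y/u)$ and $u_0=6C_0\tau$. For $u_0\le u\le1/8$ put
\[
m_F(u)=\int_{B_1(q)}F\,\zeta_u(b),\qquad m_1(u)=\int_{B_1(q)}\zeta_u(b).
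\]
By \eqref{eq:proper} the integrands are supported in $B_{4u}(q)$. Also $\zeta(b/u)=1$ on $B_{u/(2C_0)}(q)$. Therefore
\begin{equation}\label{eq:m1}
C^{-1}u^{-k}|B_{4u}(q)|\le m_1(u)\le u^{-k}|B_{4u}(q)|.
\end{equation}
Let $v_j(y)=y_j\zeta_u(y)$. Then $u\,\partial_u\zeta_u=-\sum_j\partial_jv_j$, and $\dv(v_j(b)\nabla b_j)=\sum_l\partial_lv_j(b)A_{jl}$. Integrating by parts, we get
\[
u\,m_F'(u)=\sum_j\int v_j(b)\langle\nabla b_j,\nabla F\rangle+\sum_{j,l}\int F\,\partial_lv_j(b)\,(A-I)_{jl}.
\]
Here $|v_j|\le Cu^{1-k}$ and $|\partial_lv_j|\le Cu^{-k}$. Hence \eqref{eq:linear}, \eqref{eq:F} and \eqref{eq:m1} give $|m_F'|\le C\sqrt\eps\,m_1$. The same argument gives $|m_1'|\le C\sqrt\eps\,m_1$, and so
\[
|(m_F/m_1)'|\le C\sqrt\eps.
\]

At $u=u_0$ the quotient $m_F/m_1$ is at least $c_1/C$, because $F\,\zeta(b/u_0)=1$ on $S\cap B_{3\tau}(q)$. If $\eps$ is small in terms of $c_1$, then the quotient at $u=1/8$ is at least half as large. Consequently $\{F>0\}$ has density at least $c:=c_1/C$ in $B_2(p)$. By \eqref{eq:support}, with $r/C$ in place of $r$, the ball $B_2(p)$ has a $(C\sqrt{\eta'},\nu)$-period of density $c$. It remains to choose $\eta'\le\eps$ with $C\sqrt{\eta'}\le\eta$.
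\end{proof}

Lemma \ref{lem:cell} now applies with $k=0$ and $\tau=\nu=1$. This gives the main result of this section.

\begin{proposition}\label{prop:period}
For every $\theta\in(0,1)$ there is $c=c(n,\kappa,\theta)>0$, and for every $\eta\in(0,1)$ there is $\Lambda=\Lambda(n,\kappa,\theta,\eta)$, with the following property. Let $\ric\ge-\kappa$ and $\diam M\ge1/\kappa$. Let $X$ be a Killing field whose orbit through $p$ lies in $\bar B_1(p)$, and suppose that $\{|X|\ge\Lambda\}$ has density at least $\theta$ in $B_1(p)$. Then there are $0<t\le T\le3\eta$ and $r>0$ such that $\{\rho_T\le\eta r\}\cap\{\rho_t\ge r\}$ has density at least $c$ in $B_3(p)$.
\end{proposition}

\section{Orbits of non-abelian groups}

We now show that the Killing fields of $\SU(2)$ cannot wind. The resulting upper bound is the counterpart of Proposition \ref{prop:bochner}.

\begin{proposition}\label{prop:upper}
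Let $\SU(2)$ act isometrically on a complete manifold with $|\ric|\le\kappa$. If the orbit of $p$ has diameter $s\le1$, then $f(p)\le Cs^2$.
\end{proposition}

\begin{proof}
The case $s=0$ is trivial, and by rescaling we may assume $s=1$. By symmetry it suffices to bound $X=X_1$ at $p$. By Lemma \ref{lem:typical}, $|X|\ge|X(p)|/C$ on a set of density at least $1/C$ in $B_{20}(p)$. We apply Proposition \ref{prop:period} to the metric $g/400$. It gives $c=c(n,\kappa)>0$ with the following property. For every $\eta\le1/4$, if $|X(p)|$ is large in terms of $n$, $\kappa$ and $\eta$, then there are $0<t\le T\le3\eta$ and $r>0$ such that
\[
S=\{\rho_T\le\eta r\}\cap\{\rho_t\ge r\}
\]
has density at least $c$ in $B_{60}(p)$. We show that this is impossible when $\eta$ is small in terms of $n$ and $\kappa$.

Let $\mu$ be the Haar probability measure of $\SU(2)$. The invariant set $U=\SU(2)\cdot B_{60}(p)$ lies in $B_{61}(p)$, so $|S\cap U|\ge c'|U|$ with $c'=c/C$. By Fubini's theorem there is $x\in U$ with
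\[
\mu\{a:\ ax\in S\}\ge c'.
\]
Moving $x$ along its orbit, we may assume $x\in S$. The function $\ell(a)=d(x,ax)$ is continuous, symmetric and subadditive on $\SU(2)$. We have $\ell(\exp t\mathbf i)\ge r$, and $\ell(a^{-1}\exp(T\mathbf i)\,a)\le\eta r$ whenever $ax\in S$. Hence the set $\Omega$ of unit imaginary quaternions $Y$ with $\ell(\exp TY)\le\eta r$ has normalized area at least $c'$. Let
\[
W=\{\exp(TY)\exp(TY'):\ Y,Y'\in\Omega\},
\]
so that $\ell\le2\eta r$ on $W$.

We estimate $\mu(W)$ from below. Let $\mu'$ be the law of $\exp(TY)\exp(TY')$, where $Y$ and $Y'$ are independent and uniform on the sphere. It is invariant under conjugation, and $\mu'(W)\ge c'^2$. The real part of the product is $\xi=\cos^2T-\langle Y,Y'\rangle\sin^2T$, which is uniform on $[\cos2T,1]\subset[0,1]$. Under $\mu$ the real part has density $\frac2\pi\sqrt{1-\xi^2}$. So on the support of $\mu'$,
\[
\frac{d\mu'}{d\mu}=\frac{\pi}{4\sin^2T\,\sqrt{1-\xi^2}}.
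\]
The region $\xi\ge1-c'^2\sin^2T$ has $\mu'$-measure $c'^2/2$, and outside of it the density is at most $\pi/(4c'\sin^3T)$. Therefore
\[
\mu(W)\ge\frac{2c'^3}{\pi}\sin^3T\ge c''T^3,\qquad c''=c''(n,\kappa)>0.
\]

For each integer $j$ with $0\le j\le1/(5\eta)$, continuity gives $u_j\in[0,t]$ with $\ell(\exp u_j\mathbf i)=5j\eta r$. On $\exp(u_j\mathbf i)W$ we have $|\ell-5j\eta r|\le2\eta r$, so these sets are pairwise disjoint. They all lie in the ball of radius $3T$ about $1$ in the unit sphere $S^3$, whose measure is at most $18T^3/\pi$. Thus $c''/(5\eta)\le18/\pi$, which fails for small $\eta$.
\end{proof}

The results of the introduction follow by comparing this bound with Proposition \ref{prop:bochner}. We state the Main Theorem in its contrapositive form.

\begin{theorem}[Main Theorem]\label{thm:main}
There is $\delta(n)>0$ such that the following holds. Let $(M^n,g)$ be complete with $|\ric|\le n-1$, and let $K$ be a compact, connected group of isometries. If all $K$-orbits meeting some ball $B_1(p)$ have diameter less than $\delta(n)$, then $K$ is a torus.
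\end{theorem}

\begin{proof}
If $K$ is not a torus, then $\SU(2)$ acts non-trivially through $K$. Suppose that the orbits meeting $B_1(p)$ have diameter less than $\delta\le1$. Proposition \ref{prop:upper} gives $f\le C\delta^2$ on $B_1(p)$, while Proposition \ref{prop:bochner}(b) gives $\sup_{B_1(p)}f\ge1/C$. Hence $\delta\ge1/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
After rescaling we may assume $D=1$, and also $\eps\le1\le\kappa$. The group $I_0(M,g)$ is compact. If it is not a torus, then $\SU(2)$ acts non-trivially, with orbits of diameter at most $1$. Propositions \ref{prop:bochner}(a) and \ref{prop:upper} give $2\le\eps\max f\le C\eps$. This is false for $\eps<2/C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:einstein}]
The diameter bound is the Main Theorem with $K=I_0(M,g)$. By Cheng's comparison theorem \cite{che}, a closed $n$-manifold with $\ric\ge0$ satisfies $\lambda_1\le C(n)/\diam^2$. This gives the eigenvalue bound.
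\end{proof}

\subsection{Limit spaces and the role of the hypotheses}

Our two estimates also show that semisimple symmetry survives every collapse with bounded Ricci curvature.

\begin{corollary}\label{cor:limit}
Let $K$ be a compact, connected, semisimple Lie group acting isometrically, with finite kernel, on complete $n$-manifolds $M_i$ with $|\ric|\le n-1$. Suppose that $(M_i,p_i)\to(Y,y)$ in the pointed Gromov--Hausdorff sense, and that the orbits $K\cdot p_i$ have uniformly bounded diameter. Then the actions subconverge to an isometric action of $K$ on $Y$ with finite kernel.
\end{corollary}

\begin{proof}
The Lie algebra of $K$ is spanned by finitely many copies of $\mathfrak{su}(2)$. For each $R$, the orbits meeting $B_R(p_i)$ have uniformly bounded diameter. By Proposition \ref{prop:upper}, after rescaling, the Killing fields of a fixed basis are uniformly bounded on $B_R(p_i)$. So the action maps are uniformly Lipschitz on bounded sets, and they subconverge by the Arzelà--Ascoli theorem. By the Main Theorem, each simple factor of $K$ moves some point of $B_1(p_i)$ by at least $\delta(n)$. Hence no simple factor acts trivially on $Y$, and the kernel is finite.
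\end{proof}

For example, a compact, connected, semisimple group of isometries of a complete Ricci-flat manifold acts with finite kernel on each of its asymptotic cones. No assumption on the volume growth is needed.

Flat tori show that abelian groups must be excluded from the Main Theorem. Small round spheres show that the upper curvature bound is needed.

The lower curvature bound is needed as well, both in the Main Theorem and in Theorem \ref{thm:stable}. Let $\Gamma$ be the fundamental group of a closed hyperbolic surface, and choose a homomorphism $\Gamma\to\SU(2)$ with dense image. Let $\Gamma$ act on $\mathbb H^2\times S^3$ by deck transformations on the first factor and by right translations on the second. The metric $a^2g_{\mathbb H^2}+R^2g_{S^3}$ descends to the closed quotient, on which $\SU(2)$ acts isometrically by left translations. It satisfies $\ric\le2/R^2$. For fixed $R$ its diameter tends to $0$ as $a\to0$, since the image of $\Gamma$ is dense.

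Finally, let $\Gamma\subset\SU(2)$ be finite, and consider the round quotient $S^3/\Gamma$. Here Proposition \ref{prop:upper} says that the diameter is bounded below independently of $\Gamma$. This is the classical fact that the finite subgroups of $\SU(2)$ are not arbitrarily dense \cite{tur}. Some argument of Margulis type, such as that of Section 3, is therefore to be expected in any proof.

\end{document}
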